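\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bfc}{\mathbf c}
\newcommand{\bfh}{\mathbf h}
\newcommand{\tH}{\widetilde H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcC}{\mathcal C}
\newcommand{\Gr}{\mathsf Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title[Positivity for the Macdonald series of hypermaps]{Positivity for the Macdonald series of hypermaps with arbitrary degree profile}
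\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Matching-Jack conjecture and the $b$-conjecture of Goulden and Jackson predict that the Jack deformation of the three-alphabet series of hypermaps is positive in a parameter $b$. Ben Dali and D'Adderio lifted both conjectures to Macdonald polynomials. The coefficients should then be polynomials in $b$ and in a second parameter $\gamma$, with non-negative integer coefficients.

We prove the polynomiality and the integrality in the two Macdonald conjectures, and we prove the positivity up to a shift of $\gamma$ which tends to zero. For every triple of partitions of $n$, the coefficients are positive in $b$ and $\gamma-\gamma_n$, where $\gamma_n=O(n^{-2/3}\log n)$.

When the Macdonald parameter $q\geq3$ is a prime power, we also show that each connected coefficient is, up to an explicit factor, the generating polynomial of a statistic on a finite set. The original conjectures, which correspond to $\gamma=0$, remain open.
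\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hypermaps and their generating series}
A hypermap is a graph embedded in a closed surface, orientable or not, together with a proper coloring of its faces in two colors. Its \emph{profile} is the triple of partitions $(\pi,\mu,\nu)$ which records the half-degrees of the vertices and the degrees of the faces of each color. Goulden and Jackson \cite{GJ} considered the series
\[
\tau^{(\alpha)}=\sum_\lambda\frac{J^{(\alpha)}_\lambda[X]J^{(\alpha)}_\lambda[Y]J^{(\alpha)}_\lambda[Z]}{j^{(\alpha)}_\lambda},
\]
where $J^{(\alpha)}_\lambda$ is a Jack polynomial and $j_\lambda^{(\alpha)}$ is its squared norm. Its power-sum expansion counts orientable hypermaps by profile when $\alpha=1$, and all hypermaps when $\alpha=2$.

They conjectured that the normalized coefficients $c^\pi_{\mu,\nu}$ of $\tau^{(\alpha)}$ and $h^\pi_{\mu,\nu}$ of $\log\tau^{(\alpha)}$ are polynomials in $b:=\alpha-1$ with non-negative integer coefficients. These statements are the \emph{Matching-Jack conjecture} and the \emph{$b$-conjecture}.

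Polynomiality is due to Do\l{}\k{e}ga and F\'eray \cite{DF16,DF17}, and integrality to Ben Dali \cite{BD23} and Mozgovoy \cite{Moz}. Positivity is known when one of the three partitions is controlled only through its length \cite{CD,BD22}, and in special families such as hooks in Euler genus at most four \cite{Thi}. For three free alphabets, Ben Dali \cite{BD24} found differential equations which determine the series. Their solution involves signs, and it leaves the positivity question open.

\subsection{The Macdonald deformation}
Ben Dali and D'Adderio \cite{BDD} proposed to approach this question through Macdonald polynomials, with the parameters
\begin{equation}\label{eq param}
t=1+\gamma,\qquad q=1+\gamma\alpha=t+\gamma b.
\end{equation}
Let $J_\lambda$ be the integral Macdonald polynomial, let $j_\lambda$ be its squared norm, and put $\eta(\lambda):=\sum_i(i-1)\lambda_i$. The deformed series is
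\begin{equation}\label{eq tau}
\tau:=\sum_\lambda q^{\eta(\lambda')}t^{-2\eta(\lambda)}\frac{J_\lambda[X]J_\lambda[Y]J_\lambda[Z]}{(1-t)^{|\lambda|}\,j_\lambda}.
\end{equation}
For $\pi,\mu,\nu\vdash n$, we define
\begin{align*}
\bfc^\pi_{\mu,\nu}&:=z_\pi\prod_i\frac{q^{\pi_i}-1}{t^{\pi_i}-1}\cdot\big[p_\pi[X]p_\mu[Y]p_\nu[Z]\big]\,\tau,\\
\bfh^\pi_{\mu,\nu}&:=\frac{q^n-1}{t-1}\cdot\big[p_\pi[X]p_\mu[Y]p_\nu[Z]\big]\log\tau.
\end{align*}
When $\gamma\to0$, these tend to $c^\pi_{\mu,\nu}$ and $h^\pi_{\mu,\nu}$. We clear denominators by setting
\[
\mathsf C^\pi_{\mu,\nu}:=t^{n(n-1)}z_\mu z_\nu\,\bfc^\pi_{\mu,\nu},\qquad
\mathsf H^\pi_{\mu,\nu}:=t^{n(n-1)}z_\pi z_\mu z_\nu\,\bfh^\pi_{\mu,\nu}.
\]

\begin{conj}[{\cite[Section 5]{BDD}}]\label{conj}
For all $\pi,\mu,\nu\vdash n$, both $\mathsf C^\pi_{\mu,\nu}$ and $\mathsf H^\pi_{\mu,\nu}$ are polynomials in $b$ and $\gamma$ with non-negative integer coefficients.
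\end{conj}

\subsection{Main theorem}
Our main result holds without any assumption on the three partitions.

\begin{thm}\label{thm main}
There is an absolute constant $C$ with the following property. Let $n\geq2$, let $\pi,\mu,\nu\vdash n$, and let $F$ be either $\mathsf C^\pi_{\mu,\nu}$ or $\mathsf H^\pi_{\mu,\nu}$. Put
\[
\gamma_n:=\exp\big(Cn^{-2/3}\log n\big)-1.
\]
\begin{enumerate}
\item $F$ is a polynomial in $b$ and $\gamma$ with integer coefficients.
\item $F$ has non-negative coefficients as a polynomial in $b$ and $\gamma-\gamma_n$.
\item For every real $\gamma\geq\gamma_n$, the polynomial $b\mapsto F$ has degree $n(n-1)$, and all its zeros have negative real part.
\end{enumerate}
\end{thm}

Conjecture~\ref{conj} consists of items (1) and (2) with $\gamma_n$ replaced by $0$. Since $\gamma_n\to0$, the theorem shows that for each fixed $\gamma>0$, positivity in $b$ holds for all but finitely many profiles. It also gives a single integer $\gamma_*$ such that $F\in\mathbb N[b,\gamma-\gamma_*]$ for all profiles of all sizes.

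\subsection{An interpretation over finite fields}\label{ssec finite}
The conjectures of Goulden and Jackson also ask for a statistic on a finite set of objects. Our second result provides one when $q\geq3$ is a prime power.

Fix four distinct points $a_1,\dots,a_4\in\PP^1(\FF_q)$. Let $D:=a_1+a_2+a_3$ and $L:=\omega_{\PP^1}(D+a_4)\simeq\mcO(2)$. A \emph{Higgs bundle} is a vector bundle $E$ on $\PP^1_{\FF_q}$ with a map $\phi\colon E\to E\otimes L$. We write $\phi_i\in\End(E_{a_i})$ for the residue of $\phi$ at $a_i$. Concretely, $E=\bigoplus\mcO(d_k)$, and $\phi$ is a matrix whose $(k,l)$ entry is a polynomial of degree at most $d_k-d_l+2$. We call $E$ \emph{non-negative} if all $d_k\geq0$.

Index the parts of $\pi,\mu,\nu$ by disjoint ordered sets $I_1,I_2,I_3$. Let $I$ be their union, let $m_j$ be the part indexed by $j$, and let $\star\in I_1$ be the index of $\pi_1$. For each $j\in I$, choose a monic irreducible polynomial $f_j\in\FF_q[z]$ of degree $m_j$. We only require that $f_\star\neq f_j$ for $j\in I_1\setminus\{\star\}$, which is possible since $q\geq3$. A Higgs bundle \emph{avoids the root} if $f_\star$ does not divide the characteristic polynomial of $\phi_1$. It is \emph{connected} if it has no non-zero $\phi$-stable subsheaf which is non-negative and avoids the root.

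\begin{defi}\label{def M}
A \emph{rooted bundle of profile $(\pi,\mu,\nu)$} consists of:
\begin{itemize}
\item a connected non-negative Higgs bundle $(E,\phi)$ of rank $n$;
\item for $i=1,2,3$, a composition series of $(E_{a_i},\phi_i)$ whose successive quotients are the modules $\FF_q[z]/(f_j)$, $j\in I_i$;
\item a non-zero vector $v\in\ker f_\star(\phi_1)$.
\end{itemize}
Let $E^-\subset E$ be the sheaf of sections whose value at $a_1$ lies in the image of $f_\star(\phi_1)$. The rooted bundle is \emph{minimal} if $E^-$ is not non-negative. We denote by $\mcM^\pi_{\mu,\nu}(q)$ the set of isomorphism classes of minimal rooted bundles.
\end{defi}

The three residues play the role of the three permutations which encode an orientable hypermap. Their composition factors play the role of cycles.

\begin{thm}\label{thm count}
Let $q\geq3$ be a prime power and let $\pi,\mu,\nu\vdash n$. The set $\mcM^\pi_{\mu,\nu}(q)$ is finite, and
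\[
z_\pi z_\mu z_\nu\,\bfh^\pi_{\mu,\nu}=
\frac{(q^n-1)\prod_{j\in I}(t^{m_j}-1)}{q^{n(n-1)}(q^{\pi_1}-1)\,t^n\gamma^{n+1}(1-t^{-\pi_1})}
\sum_{M\in\mcM^\pi_{\mu,\nu}(q)}t^{-\deg M},
\]
where $\deg M$ is the degree of the underlying bundle. In particular, $\bfh^\pi_{\mu,\nu}\geq0$ and $\bfc^\pi_{\mu,\nu}\geq0$ for every real $t>1$.
\end{thm}

For example, take $\pi=\mu=\nu=[2]$. The bundles which occur are $\mcO^2$, $\mcO(1)\oplus\mcO$ and $\mcO(2)\oplus\mcO$, and the sum is
\[
q^2\big((q-1)^2+(q+1)(q-2)t^{-1}+(q+1)t^{-2}\big).
\]
This gives
\[
\mathsf H^{[2]}_{[2],[2]}=(t+1)^2\big(\gamma(t^2+t+1)+(2t^3-t+1)b+\gamma t(t+1)b^2\big),
\]
and we recover $h^{[2]}_{[2],[2]}=b$ at $\gamma=0$.

\subsection{Relation to the Goulden--Jackson conjectures and to earlier methods}
We have not been able to remove the shift $\gamma_n$, and neither theorem implies positivity in the Jack case. In the example, the factor $q-2$ is negative at $q=1$. Thus Theorem~\ref{thm count} cannot be specialized degree by degree, and its statistic is not a measure of non-orientability.

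We use two theorems of Mellit \cite{Mel18,Mel20} on the kernel of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}. Item (1) of Theorem~\ref{thm main} is a short deduction from the first one. For items (2) and (3), we show that the one-row partition dominates \eqref{eq tau}, as the trivial character does in many applications of the Frobenius formula (see \emph{e.g.} \cite{LS}). Our estimate holds for all profiles and for complex $q$ and $t$. This is what allows us to pass from values to coefficients.

In the proof of Theorem~\ref{thm count}, the restriction to non-negative Higgs bundles comes from \cite{MS}, and the use of the Fourier transform follows \cite{HLRV}. The eigenvalue of the nabla operator was realized by a line bundle twist in \cite{CM}. Our extraction of the connected part is modeled on the factorization of framed quiver representations in \cite{ER}.

\subsection{Outline of the paper}
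Section~\ref{sec prelim} collects the results that we quote. We prove polynomiality and integrality in Section~\ref{sec int}, and the rest of the main theorem in Section~\ref{sec main}. Section~\ref{sec count}, which is independent of Section~\ref{sec main}, contains the proof of Theorem~\ref{thm count}.

\section{Preliminaries}\label{sec prelim}

\subsection{Partitions and symmetric functions}
We follow the notation of \cite{Mac}, and we use brackets for plethystic substitution. The Hall scalar product is $\langle\,,\rangle$, so that $\langle p_\mu,p_\mu\rangle=z_\mu$. We write $a$ and $l$ for the arm and the leg of a cell. Then $\sum_{\square\in\lambda}l=\eta(\lambda)$ and $\sum_{\square\in\lambda}a=\eta(\lambda')=\sum_i\binom{\lambda_i}2$. We set
\[
c_\lambda(q,t):=\prod_{\square\in\lambda}(1-q^at^{l+1}),\qquad c'_\lambda(q,t):=\prod_{\square\in\lambda}(1-q^{a+1}t^l).
\]

\subsection{Macdonald polynomials}
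The following facts are in \cite[Chapter VI]{Mac}. The basis $P_\lambda$ is unitriangular with respect to the monomial basis in the dominance order. We have $J_\lambda=c_\lambda P_\lambda$ and $j_\lambda=c_\lambda c'_\lambda$. Define the \emph{characters} $\chi^\lambda_\mu(q,t)$ by $p_\mu=\sum_\lambda\chi^\lambda_\mu P_\lambda$. By orthogonality,
\begin{equation}\label{eq chi}
\chi^\lambda_\mu(q,t)=\frac{\prod_i(1-q^{\mu_i})}{c'_\lambda(q,t)}\left\langle J_\lambda\Big[\frac X{1-t}\Big],p_\mu\right\rangle.
\end{equation}
Differentiating $J_\xi[(1-v)/(1-t)]=\prod_{(i,j)\in\xi}(t^{i-1}-vq^{j-1})$ at $v=1$ gives
\begin{equation}\label{eq cycle}
\chi^\xi_{[m]}(q,t)=\frac{1-q^m}{c'_\xi(q,t)}\prod_{(i,j)\in\xi\setminus\{(1,1)\}}(t^{i-1}-q^{j-1}).
\end{equation}
The Pieri rule reads $e_rP_\xi=\sum_\rho\psi'_{\rho/\xi}P_\rho$, where $\rho/\xi$ runs over vertical strips of size $r$ and
\begin{equation}\label{eq Pieri}
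\psi'_{\rho/\xi}=\prod_\square\frac{\beta(a_\rho(\square),l_\rho(\square))}{\beta(a_\xi(\square),l_\xi(\square))},\qquad
\beta(a,l):=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}.
\end{equation}
The product is over the cells whose column meets $\rho/\xi$ and whose row does not.

By Haiman's theorem \cite{Hai}, the coefficient of a Schur function $s_\rho$ in $J_\lambda[X/(1-t)]$ lies in $\mathbb N[q,t]$. Its value at $q=t=1$ is the dimension $f^\rho$ of the corresponding irreducible representation. Hence, for $\lambda,\mu\vdash m$,
\begin{equation}\label{eq Haiman}
\big|\langle J_\lambda[X/(1-t)],p_\mu\rangle\big|\leq\sum_{\rho\vdash m}(f^\rho)^2=m!\qquad\text{when }|q|,|t|\leq1.
\end{equation}

Throughout the paper we put
\[
u:=1/q,\qquad s:=1/t.
\]
The modified Macdonald polynomials satisfy (see \cite[Chapter 2]{Hag})
\begin{gather}
J_\lambda[X;q,t]=t^{\eta(\lambda)}\tH_\lambda[X(1-t);q,s],\qquad
\langle\tH_\lambda[X;q,s],e_{|\lambda|}\rangle=q^{\eta(\lambda')}s^{\eta(\lambda)},\label{eq tH}\\
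\omega\tH_\lambda[X;q,s]=q^{\eta(\lambda')}J_\lambda\Big[\frac X{1-s};u,s\Big].\label{eq inversion}
\end{gather}

\subsection{Two theorems of Mellit}
Let
\[
\Omega_4:=\sum_\lambda\frac{\prod_{i=1}^4\tH_\lambda[X_i;q,s]}{w_\lambda},\qquad
w_\lambda:=\prod_{\square\in\lambda}(q^{a+1}-s^l)(q^a-s^{l+1}).
\]

\begin{thm}[\cite{Mel18}]\label{thm Mellit int}
There is a series $\mathcal H$, symmetric in each of the four alphabets and with monomial coefficients in $\ZZ[q,s]$, such that
\[
\log\Omega_4=\sum_{d\geq1}\frac{p_d[\mathcal H]}{d\,(q^d-1)(1-s^d)}.
\]
\end{thm}

Let $N$ be a nilpotent endomorphism of $\FF_q^n$. Let $\Phi_N[X]$ be the symmetric function whose coefficient of $x_1^{n_1}x_2^{n_2}\cdots$ is the number of $N$-stable flags with successive quotients of dimensions $n_1,n_2,\dots$. It equals $\tH_\lambda[X;q,0]$, where $\lambda'$ is the Jordan type of $N$. In particular, $\langle\Phi_N,e_n\rangle$ is $q^{\binom n2}$ if $N=0$, and it is zero otherwise.

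\begin{thm}[{\cite[Section 5]{Mel20}}]\label{thm Mellit count}
Let $a_1,\dots,a_4\in\PP^1(\FF_q)$ be distinct. As power series in $s$,
\[
\Omega_4=\sum_E\frac{s^{\deg E}}{|\Aut E|}\sum_{\substack{\theta\in\End E\\ \theta\text{ nilpotent}}}\ \prod_{i=1}^4\Phi_{\theta(a_i)}[X_i],
\]
where $E$ runs over the isomorphism classes of non-negative bundles on $\PP^1_{\FF_q}$.
\end{thm}

Mellit states this for the duals of our bundles. The two forms are equivalent, because transposition preserves the Jordan type.

\section{Polynomiality and integrality}\label{sec int}

\subsection{The coefficients \texorpdfstring{$K$ and $\kappa$}{K and kappa}}
Apply to the fourth alphabet of $\Omega_4$ the ring morphism $p_j\mapsto(-1)^{j-1}$. In degree $n$ this is the scalar product with $e_n$, so we obtain
\[
\Omega[X,Y,Z]:=\sum_\lambda\frac{q^{\eta(\lambda')}s^{\eta(\lambda)}}{w_\lambda}\tH_\lambda[X;q,s]\,\tH_\lambda[Y;q,s]\,\tH_\lambda[Z;q,s].
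\]
We keep the notation $I=I_1\sqcup I_2\sqcup I_3$ and $m_j$ of Section~\ref{ssec finite}. For $j\in I_i$, let $\partial_j$ be the derivation $(-1)^{m_j-1}m_j\,\partial/\partial p_{m_j}$ in the $i$-th alphabet. For $B\subseteq I$, set
\[
K_B:=\Big(\prod_{j\in B}\partial_j\Big)\Omega\,\Big|_{X=Y=Z=0},\qquad
\kappa_B:=\Big(\prod_{j\in B}\partial_j\Big)\log\Omega\,\Big|_{X=Y=Z=0}.
\]
Thus $K_I$ is the scalar product of $\Omega$ with $\omega p_\pi\otimes\omega p_\mu\otimes\omega p_\nu$.

We call $B$ \emph{balanced of size $m$} if $\sum_{j\in B\cap I_i}m_j=m$ for $i=1,2,3$. Both $K_B$ and $\kappa_B$ vanish when $B$ is not balanced. The Leibniz rule gives
\begin{equation}\label{eq cumulants}
K_B=\sum_{\Pi}\prod_{B'\in\Pi}\kappa_{B'},\qquad\text{and}\qquad
K_B=\sum_{S\subseteq B\setminus\{\star\}}K_S\,\kappa_{B\setminus S}\quad\text{if }\star\in B,
\end{equation}
where $\Pi$ runs over the set partitions of $B$.

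\begin{lem}
We have
\begin{align}
z_\mu z_\nu\,\bfc^\pi_{\mu,\nu}&=\frac{\prod_{j\in I_1}(q^{m_j}-1)\prod_{j\in I_2\cup I_3}(t^{m_j}-1)}{t^n\gamma^n}\,K_I,\label{eq c-K}\\
z_\pi z_\mu z_\nu\,\bfh^\pi_{\mu,\nu}&=\frac{(q^n-1)\prod_{j\in I}(t^{m_j}-1)}{t^n\gamma^{n+1}}\,\kappa_I.\label{eq h-kappa}
\end{align}
\end{lem}

\begin{proof}
For $\lambda\vdash n$ we have $j_\lambda=t^{2\eta(\lambda)+n}w_\lambda$. By \eqref{eq tH}, the series $\tau$ is therefore obtained from $\Omega[X(1-t),Y(1-t),Z(1-t)]$ by dividing the part of degree $n$ by $t^n(1-t)^n$. The same holds for the logarithms. It remains to extract coefficients, using $(-1)^{|I|-n}=\prod_{j\in I}(-1)^{m_j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}(1)}
We prove a slightly more precise statement.

\begin{prop}\label{prop int}
With $F$ as in Theorem~\ref{thm main}, we have $\gamma^{n+1}F\in\ZZ[q,t]$ and $F\in\ZZ[b,\gamma]$.
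\end{prop}

\begin{proof}
Let $B$ be non-empty and balanced, and let $g$ be the greatest common divisor of the $m_j$, $j\in B$. For a symmetric function $f$ with integer coefficients, $\langle p_d[f],p_\rho\rangle$ vanishes unless $d$ divides all the parts of $\rho$. In that case it equals $d^{\ell(\rho)}\langle f,p_{\rho/d}\rangle$. Theorem~\ref{thm Mellit int} therefore gives
\begin{equation}\label{eq kappa int}
(q^g-1)(1-s^g)\,\kappa_B\in\ZZ[q,s].
\end{equation}
The set $B$ meets both $I_1$ and $I_2$, and $g$ divides its size. Hence \eqref{eq cumulants}, \eqref{eq c-K} and \eqref{eq h-kappa} show that $\gamma^{n+1}F\in\ZZ[q,t,t^{-1}]$.

The coefficients of $J_\lambda$ are polynomials in $q$ and $t$, and $j_\lambda$ does not vanish identically at $t=0$. Thus the part of degree $m$ of \eqref{eq tau} has a pole of order at most $m(m-1)$ along $t=0$. The function $m(m-1)$ is superadditive, so the same bound holds for $\log\tau$. It follows that $F$ is regular along $t=0$, which proves the first claim.

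By \eqref{eq param}, we now have $F\in\ZZ[b,\gamma,\gamma^{-1}]$. For each real $b\geq0$, the quotients $J_\lambda/(1-t)^{|\lambda|}$ and $j_\lambda/(1-t)^{2|\lambda|}$ tend to $J_\lambda^{(\alpha)}$ and $j^{(\alpha)}_\lambda\neq0$ as $\gamma\to0$, see \cite[VI.10]{Mac}. Hence $F$ has a finite limit, and it contains no negative power of $\gamma$.
\end{proof}

\section{Proof of the main theorem}\label{sec main}

Fix $n\geq2$ and a constant $C\geq2$, and set $R:=1+\gamma_n=n^{Cn^{-2/3}}$. In Sections~\ref{ssec char} and~\ref{ssec zero}, $q$ and $t$ are \emph{complex} numbers such that
\[
|q|\geq R,\qquad|t|\geq R.
\]
All implicit constants are absolute. In particular, they do not depend on $C$.

We call \emph{binomial} a number $(1-u^as^l)^{\pm1}$, where $a,l\geq0$ are not both zero. Since $R>1+n^{-2/3}$, we have
\[
n^{-2}\leq1-1/R\leq|1-u^as^l|\leq2.
\]
Hence every binomial has modulus at most $n^2$.

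\subsection{A bound on characters}\label{ssec char}

\begin{lem}\label{lem char}
Let $\lambda,\mu\vdash m\leq n$, and put $k:=m-\lambda_1$. If $k=0$, then $\chi^\lambda_\mu=1$. If $k\geq1$, then
\[
|\chi^\lambda_\mu(u,s)|\leq n^{O(\min(m,\,k^{3/2}))}\leq n^{O(kn^{1/3})}.
\]
\end{lem}

\begin{proof}
The first claim follows from triangularity. The bound $n^{O(m)}$ follows from \eqref{eq chi} and \eqref{eq Haiman}. Moreover $\min(m,k^{3/2})\leq km^{1/3}$. So it suffices to prove the bound $n^{O(k^{3/2})}$ when $2k<m$. All Macdonald polynomials in this proof have parameters $(u,s)$.

By triangularity, the coefficient of $P_\lambda$ in a symmetric function of degree $m$ depends only on its monomials having an exponent at least $m-k$. Such a monomial has only one exponent of this size. Write $\mu_S$ for the partition formed by the parts of $\mu$ indexed by a set $S$. The sum of these monomials in $p_\mu$ is
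\[
\sum_i\sum_{S:\,|\mu_S|\leq k}x_i^{m-|\mu_S|}\prod_{j\in S}(p_{\mu_j}-x_i^{\mu_j})
=\sum_{S:\,|\mu_S|\leq k}\ \sum_{U\subseteq S}(-1)^{|S\setminus U|}\,p_{m-|\mu_U|}\,p_{\mu_U}.
\]
The right-hand side has at most $(2n+1)^k$ terms. By Newton's identities, $p_{\mu_U}$ is a combination of products $e_\sigma$ whose coefficients have absolute sum at most $2^k$. It is therefore enough to bound the coefficient of $P_\lambda$ in $p_{m-|\sigma|}e_\sigma$, for $|\sigma|\leq k$.

This coefficient is a sum over at most $n^k$ chains of vertical strips, each going from some $\xi\vdash m-|\sigma|$ to $\lambda$. The weight of a chain is $\chi^\xi_{[m-|\sigma|]}$ times a product of Pieri coefficients.

The partition $\xi$ has at most $k$ cells outside its first row. In \eqref{eq cycle}, the first row contributes $\prod_{j<\xi_1}(1-u^j)$ to the numerator. Its last $\xi_1-\xi_2$ cells contribute $\prod_{j\leq\xi_1-\xi_2}(1-u^j)$ to the denominator. After cancellation, we are left with $O(k)$ binomials and at most $k$ factors of modulus at most $2$. Hence $|\chi^\xi_{[m-|\sigma|]}|\leq n^{O(k)}$.

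Now consider one strip of the chain, and a column in which it has $r$ cells. In this column, the factors of \eqref{eq Pieri} have the form $\beta(a,l+r)/\beta(a,l)$. The rows of a given length which do not meet the strip are consecutive. Along them $a$ is constant and $l$ runs over an interval, so the product telescopes to at most $4r$ binomials. A subdiagram of $\lambda$ has at most $1+\sqrt{2k}$ distinct row lengths. The whole chain adds at most $k$ cells, so its Pieri coefficients contribute $O(k^{3/2})$ binomials. This proves the lemma.
\end{proof}

\subsection{A region without zeros}\label{ssec zero}
Put
\[
\overline K_B:=K_B\prod_{j\in B}(1-u^{m_j}),\qquad\overline\kappa_B:=\kappa_B\prod_{j\in B}(1-u^{m_j}).
\]
We have $w_\lambda=q^{2\eta(\lambda')+|\lambda|}c_\lambda(u,s)c'_\lambda(u,s)$. Together with \eqref{eq chi} and \eqref{eq inversion}, this gives
\begin{equation}\label{eq Frobenius}
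\overline K_I=\sum_{\lambda\vdash n}W_\lambda\,\chi^\lambda_\pi\chi^\lambda_\mu\chi^\lambda_\nu,\qquad
W_\lambda:=q^{2\eta(\lambda')-|\lambda|}s^{\eta(\lambda)}\frac{c'_\lambda(u,s)^2}{c_\lambda(u,s)},
\end{equation}
where the characters are evaluated at $(u,s)$. The same formula applies to every balanced set. The one-row term is
\begin{equation}\label{eq W}
W_{[m]}=q^{m^2-2m}\prod_{j=1}^m\frac{(1-u^j)^2}{1-u^{j-1}s}.
\end{equation}

\begin{prop}\label{prop zero}
If $C$ is large enough, then
\[
\left|\frac{\overline K_I}{W_{[n]}}-1\right|\leq\frac12\qquad\text{and}\qquad\left|\frac{\overline\kappa_I}{W_{[n]}}-1\right|\leq\frac12.
\]
\end{prop}

\begin{proof}
Let $\lambda\vdash m\leq n$ with $k:=m-\lambda_1\geq1$. The last $\lambda_1-\lambda_2\geq m-2k$ cells of its first row have the same arms and legs as the last cells of $[m]$. Moreover,
\[
m(m-1)-2\eta(\lambda')=\sum_i\lambda_i(m-\lambda_i)\geq mk.
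\]
Hence $|W_\lambda/W_{[m]}|\leq n^{O(k)}R^{-mk}$, and there are at most $2^k$ such partitions $\lambda$.

Let $B$ be balanced of size $m\geq n/2$. Since $R^{n/2}=n^{Cn^{1/3}/2}$, Lemma~\ref{lem char} gives, for $C$ large enough,
\begin{equation}\label{eq big block}
\left|\frac{\overline K_B}{W_{[m]}}-1\right|\leq\sum_{k\geq1}\Big(n^{O(n^{1/3})}R^{-n/2}\Big)^k\leq\frac14.
\end{equation}
This proves the first inequality. For a balanced set $B$ of any size $m\geq1$, the bound $n^{O(m)}$ of Lemma~\ref{lem char} gives
\begin{equation}\label{eq small block}
|\overline K_B|\leq n^{O(m)}|q|^{m^2-2m}.
\end{equation}

We now expand the logarithm:
\[
\overline\kappa_I-\overline K_I=\sum_{r\geq2}\frac{(-1)^{r-1}}r\sum_{(B_1,\dots,B_r)}\overline K_{B_1}\cdots\overline K_{B_r}.
\]
The inner sum runs over ordered partitions of $I$ into non-empty balanced blocks. Let $n_1,\dots,n_r$ be their sizes, and put $k:=n-\max_in_i\geq1$. At most $3k$ elements lie outside a largest block, and $r\leq k+1$. So there are at most $n^{O(k)}$ terms with a given $k$.

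If $k\leq n/2$, we apply \eqref{eq big block} to a largest block and \eqref{eq small block} to the others. If $k>n/2$, we apply \eqref{eq small block} to all the blocks. In both cases, \eqref{eq W} yields
\[
\left|\frac{\overline K_{B_1}\cdots\overline K_{B_r}}{W_{[n]}}\right|\leq n^{O(k)}|q|^{\sum_in_i^2-n^2}\leq n^{O(k)}R^{-nk}.
\]
Summing over $k$, we get $|\overline\kappa_I-\overline K_I|\leq|W_{[n]}|/4$ for $C$ large enough.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(2) and (3)]
Fix $C$ as in Proposition~\ref{prop zero}. By Proposition~\ref{prop int}, $G(q,t):=\gamma^{n+1}F$ is a polynomial in $q$ and $t$. Combining Proposition~\ref{prop zero} with \eqref{eq c-K}, \eqref{eq h-kappa} and \eqref{eq W}, we obtain three facts:
\begin{itemize}
\item $G(q,t)\neq0$ whenever $|q|,|t|\geq R$;
\item $G(q,t)>0$ for real $q,t\geq R$;
\item for each fixed $t$ with $|t|\geq R$, the modulus $|G(q,t)|$ has exact order $|q|^{n(n-1)}$ as $q\to\infty$.
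\end{itemize}
So for such a $t$, the polynomial $G(\cdot,t)$ has degree $n(n-1)$, and its zeros lie in the disc $|q|<R$. When $t\geq R$ is real, the inequality $|t+\gamma b|<R$ forces $\operatorname{Re}b<0$. This proves (3).

Let $0\leq i\leq n(n-1)$. By the Gauss--Lucas theorem, $\partial_q^iG$ does not vanish for $|q|,|t|\geq R$ either. For real $t\geq R$ its leading coefficient in $q$ is positive, so it is positive for real $q,t\geq R$. Since $q=t+\gamma b$, we have
\[
[b^i]F=\frac{\gamma^{i-n-1}}{i!}\,(\partial_q^iG)(t,t).
\]
By item (1), the left-hand side is a real polynomial in $t$. By the right-hand side, it is positive for $t\geq R$ and all its zeros satisfy $|t|<R$.

As a polynomial in $t-R=\gamma-\gamma_n$, it therefore has a positive leading coefficient, and all its zeros have negative real part. It is then a product of real factors of degree at most two with positive coefficients. This proves (2).
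\end{proof}

\section{Proof of the interpretation over finite fields}\label{sec count}

In this section $q\geq3$ is a prime power, and we use the notation of Section~\ref{ssec finite}. Let $S\subseteq I_i$, and let $A$ be an endomorphism of a finite-dimensional $\FF_q$-vector space. We denote by $F_S(A)$ the number of composition series of $A$ with successive quotients $\FF_q[z]/(f_j)$, $j\in S$. For $B\subseteq I$ and a Higgs bundle $(E,\phi)$, we put
\[
F_B(E,\phi):=\prod_{i=1}^3F_{B\cap I_i}(\phi_i).
\]

\subsection{Interpretation of \texorpdfstring{$K_B$}{K}}
Fix a non-trivial additive character $\psi$ of $\FF_q$, and write $\widehat F(N):=\sum_AF(A)\psi(\tr AN)$.

The Green functions $\Gr_\rho(N):=\langle\Phi_N,p_\rho\rangle$ form an orthogonal basis of the conjugation-invariant functions on nilpotent matrices \cite[III.7]{Mac}. It follows from the definition of $\Phi_N$ that
\begin{equation}\label{eq Green}
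\Gr_\rho(N)=\sum_{V_\bullet}\prod_j\Gr_{[\rho_j]}(\gr_jN),
\end{equation}
where $V_\bullet$ runs over the $N$-stable flags with quotients of dimensions $\rho_1,\rho_2,\dots$. The next lemma is a form of the Springer--Kazhdan formula (see \cite{Let}). We include a proof, since we need it in every characteristic and with repeated eigenvalues.

\begin{lem}\label{lem Fourier}
Let $S\subseteq I_i$, and let $\rho\vdash m$ be the partition formed by the $m_j$, $j\in S$. For every nilpotent $m\times m$ matrix $N$,
\[
\widehat F_S(N)=(-1)^{m-\ell(\rho)}q^{\binom m2}\,\Gr_\rho(N).
\]
\end{lem}

\begin{proof}
For a flag $V_\bullet$, let $\mathfrak p$ be its stabilizer in the matrix algebra, and let $\mathfrak u=\mathfrak p^\perp$ be the nilpotent radical of $\mathfrak p$. In the definition of $\widehat F_S$, fix the flag and sum over $\mathfrak u$ first. This gives
\[
\widehat F_S(N)=q^{\binom m2-\sum_j\binom{m_j}2}\sum_{V_\bullet\ N\text{-stable}}\ \prod_{j\in S}\widehat F_{\{j\}}(\gr_jN).
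\]
By \eqref{eq Green}, we may thus assume that $S$ has one element.

In this case $F_S$ is supported on matrices with no proper non-zero stable subspace. For a non-trivial flag it vanishes on $\mathfrak p$, so $\widehat F_S$ sums to zero on each coset of $\mathfrak u$. By \eqref{eq Green}, the restriction of $\widehat F_S$ to nilpotent matrices is orthogonal to every $\Gr_\sigma$ with $\ell(\sigma)\geq2$. Hence it is proportional to $\Gr_{[m]}$. The constant is given by
\[
\widehat F_S(0)=\frac{|GL_m(\FF_q)|}{q^m-1},\qquad\Gr_{[m]}(0)=\prod_{j=1}^{m-1}(1-q^j).\qedhere
\]
\end{proof}

\begin{prop}\label{prop K}
If $B$ is balanced of size $m$, then
\[
K_B=q^{-m(m-1)}\sum_{(E,\phi)}\frac{s^{\deg E}\,F_B(E,\phi)}{|\Aut(E,\phi)|},
\]
where the sum runs over the isomorphism classes of non-negative Higgs bundles of rank $m$.
\end{prop}

\begin{proof}
Write $\mathcal E$ for the sheaf of endomorphisms of $E$. A global endomorphism has constant characteristic polynomial, so it is nilpotent as soon as it vanishes at $a_4$. Theorem~\ref{thm Mellit count} and Lemma~\ref{lem Fourier} therefore give
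\[
K_B=q^{\binom m2-3\binom m2}\sum_E\frac{s^{\deg E}}{|\Aut E|}\sum_{\theta\in H^0(\mathcal E(-a_4))}\ \prod_{i=1}^3\widehat F_{B\cap I_i}(\theta(a_i)).
\]
Let $V:=\bigoplus_{i\leq3}\End(E_{a_i})$, and let $W\subseteq V$ be the space of residues of the elements of $H^0(\mathcal E\otimes L)$. By Serre duality, $W^\perp$ is the image of the evaluation map $H^0(\mathcal E(-a_4))\to V$. The kernel of this map is $H^0(\mathcal E(-D-a_4))$, which is dual to $H^1(\mathcal E\otimes L)$. The Poisson formula $|W|^{-1}\sum_WF=|V|^{-1}\sum_{W^\perp}\widehat F$ then yields
\[
\sum_{\phi\in H^0(\mathcal E\otimes L)}F_B(E,\phi)
=\frac{|H^0(\mathcal E\otimes L)|}{|H^1(\mathcal E\otimes L)|\cdot|V|}\sum_\theta\prod_{i=1}^3\widehat F_{B\cap I_i}(\theta(a_i)).
\]
By Riemann--Roch, $\mathcal E\otimes L$ has Euler characteristic $3m^2=\dim V$, so the prefactor is $1$. We conclude by grouping the fields $\phi$ into orbits under $\Aut E$.
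\end{proof}

\subsection{Interpretation of \texorpdfstring{$\kappa_B$}{kappa}}

\begin{lem}\label{lem average}
Let $A'\in\End V'$, $A''\in\End V''$ and $S\subseteq I_i$. If $M$ is uniformly distributed in $\Hom(V'',V')$, then
\[
\mathbb E\,F_S\begin{pmatrix}A'&M\\0&A''\end{pmatrix}=\sum_{S'\subseteq S}F_{S'}(A')F_{S\setminus S'}(A'').
\]
\end{lem}

\begin{proof}
A composition series of $V'\oplus V''$ induces filtrations $V'_\bullet$ and $V''_\bullet$ on the submodule $V'$ and on the quotient $V''$. Each simple factor goes to exactly one of them. This defines a subset $S'$ and a pair of composition series counted by the right-hand side.

Fix these data, and let $H_0\subseteq\Hom(V'',V')$ be the space of maps which preserve the filtrations. The flags of subspaces which induce $V'_\bullet$ and $V''_\bullet$ are the images of $V'_\bullet\oplus V''_\bullet$ under the matrices $\left(\begin{smallmatrix}1&U\\0&1\end{smallmatrix}\right)$, with $U$ taken modulo $H_0$. Such a flag is stable if and only if $M+A'U-UA''\in H_0$. So the expected number of stable flags is exactly $1$.
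\end{proof}

\begin{prop}\label{prop kappa}
If $B$ is balanced of size $m$ and contains $\star$, then
\begin{equation}\label{eq kappa count}
\kappa_B=q^{-m(m-1)}\sum_{(E,\phi)}\frac{s^{\deg E}\,F_B(E,\phi)}{|\Aut(E,\phi)|},
\end{equation}
where the sum now runs over the connected non-negative Higgs bundles of rank $m$.
\end{prop}

\begin{proof}
Let $\mcT$ be the class of non-negative Higgs bundles which avoid the root. A bundle is non-negative if and only if it has no non-zero map to $\mcO(-1)$. The characteristic polynomial of $\phi$ depends only on the generic fiber, and it is multiplicative in exact sequences. Hence $\mcT$ is closed under extensions, under torsion-free quotients, and under passing to a larger Higgs bundle of the same rank.

It follows that a non-negative Higgs bundle $E$ has a largest stable subsheaf $E'\in\mcT$. This subsheaf is saturated, and $E'':=E/E'$ is non-negative and connected. Conversely, an extension of a connected non-negative $E''$ by some $E'\in\mcT$ is non-negative, and $E'$ is its largest stable subsheaf in $\mcT$.

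Fix such $E'$ and $E''$, of ranks $m'$ and $m''$. Morphisms $E''\to E'$ and extensions of $E''$ by $E'$ are given by the hypercohomology groups $\HH^0$ and $\HH^1$ of the complex
\[
\mcC:\quad\mathcal Hom(E'',E')\longrightarrow\mathcal Hom(E'',E')\otimes L,\qquad U\longmapsto\phi'U-U\phi'',
\]
see \cite{GK}. By Serre duality, $\HH^2(\mcC)$ and $\HH^2(\mcC(-D))$ are dual to the spaces of Higgs morphisms from $E'$ to $E''(-D-a_4)$ and to $E''(-a_4)$, respectively. The image of such a morphism is a stable subsheaf of $E''$ which lies in $\mcT$, so it is zero. Thus both groups vanish.

This has two consequences. First, Riemann--Roch gives
\[
|\HH^1(\mcC)|/|\HH^0(\mcC)|=q^{2m'm''}.
\]
Second, the restriction map $\HH^1(\mcC)\to\HH^1(\mcC|_D)$ is onto. So for a uniform extension class, the induced extensions of $\phi''_i$ by $\phi'_i$, for $i=1,2,3$, are independent and uniform.

By Lemma~\ref{lem average} and the orbit-stabilizer formula, the Higgs bundles associated with the pair $(E',E'')$ contribute
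\[
q^{2m'm''}\sum_{S\subseteq B}\frac{s^{\deg E'}F_S(E',\phi')}{|\Aut(E',\phi')|}\cdot\frac{s^{\deg E''}F_{B\setminus S}(E'',\phi'')}{|\Aut(E'',\phi'')|}
\]
to the sum in Proposition~\ref{prop K}. By the choice of $f_\star$, a Higgs bundle with $F_S\neq0$ avoids the root if and only if $\star\notin S$. Moreover,
\[
m(m-1)-2m'm''=m'(m'-1)+m''(m''-1).
\]
Let $\kappa'_B$ denote the right-hand side of \eqref{eq kappa count}, with $\kappa'_B=0$ when $B$ is not balanced. Summing over $(E',E'')$, we get
\[
K_B=\sum_{S\subseteq B\setminus\{\star\}}K_S\,\kappa'_{B\setminus S}.
\]
This is the second recursion in \eqref{eq cumulants}. Hence $\kappa'_B=\kappa_B$ by induction on $|B|$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm count}]
We first show that a rooted bundle has no non-trivial automorphism. Let $g$ be an automorphism, and put $w:=g-1$. By Fitting's lemma, $E=E_0\oplus E_1$ as a Higgs bundle, with $w$ nilpotent on $E_0$ and invertible on $E_1$. The vector $v$ lies in the fiber of $E_0$, and $f_\star$ divides the characteristic polynomial of $\phi_1$ only once. Hence $E_1\in\mcT$, and $E_1=0$ by connectedness.

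If $w\neq0$, some power $w'$ of $w$ is non-zero and has square zero. Its image is isomorphic to $E/\ker w'$ and is contained in $\ker w'$. So the square of the characteristic polynomial of $\phi$ on this image divides that of $\phi$ on $E$. The image then lies in $\mcT$, which contradicts connectedness. Thus $g=1$.

There are $q^{\pi_1}-1$ choices for $v$. Proposition~\ref{prop kappa} therefore gives
\begin{equation}\label{eq rooted}
q^{n(n-1)}(q^{\pi_1}-1)\,\kappa_I=\sum_{M\text{ rooted}}s^{\deg M}.
\end{equation}

We now pass to minimal objects. Fix a local parameter $y$ at $a_1$. By Hensel's lemma, the completion of $E$ at $a_1$ has a canonical $\phi$-stable splitting $\widehat E_\star\oplus\widehat E_\circ$. The fibers of the two summands are the kernel and the image of $f_\star(\phi_1)$. The sheaf $E^-$ is obtained by replacing $\widehat E_\star$ with $y\widehat E_\star$. Define $E^+$ in the same way, using $y^{-1}\widehat E_\star$.

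These two operations are inverse to each other, and they change the degree by $\pm\pi_1$. Multiplication by $y^{\pm1}$ on the first summand identifies the new fiber with the old one, compatibly with the residues. It thus transports the composition series and the vector $v$.

A stable subsheaf which avoids the root has its completion inside $\widehat E_\circ$. So $E$, $E^+$ and $E^-$ have the same such subsheaves, and connectedness is preserved. Finally, $E^+$ is non-negative whenever $E$ is, and a non-negative bundle has non-negative degree. Hence each rooted bundle is obtained, in a unique way, by applying $E\mapsto E^+$ some number of times to a minimal one. Equation~\eqref{eq rooted} becomes
\[
q^{n(n-1)}(q^{\pi_1}-1)(1-s^{\pi_1})\,\kappa_I=\sum_{M\in\mcM^\pi_{\mu,\nu}(q)}s^{\deg M}.
\]
By \eqref{eq kappa int}, the left-hand side is a polynomial in $s$, so $\mcM^\pi_{\mu,\nu}(q)$ is finite. The formula of the theorem now follows from \eqref{eq h-kappa}.

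In particular, $\kappa_B\geq0$ for every balanced $B$ and every $0<s<1$. The non-negativity of $\bfc^\pi_{\mu,\nu}$ follows from \eqref{eq cumulants} and \eqref{eq c-K}.
\end{proof}

\end{document}
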